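\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\vect}{\mathbf{vec}_{\Bbbk}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
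\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\act}{\triangleright}
\newcommand{\ov}{\overline}

\begin{document}
\title[Intermediate algebras and split bimodules]{Intermediate algebras \\ and 2-representations of split bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple transitive birepresentations of bicategories of $\Bbbk$-split bimodules over an arbitrary finite dimensional algebra. Those with a given split apex correspond to the algebras lying between two explicit algebras of matrices. For the bicategory associated to the star algebra with $n$ leaves, they correspond to the preorders on $\{1,\ldots,n\}$. This corrects the classification by set partitions which was conjectured by Zimmermann and stated as a theorem by Stroi\'nski.
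\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the $2$-representation theory of Mazorchuk and Miemietz (\cite{MM1}, \cite{MM2}, \cite{MM5}), finitary $2$-categories take the place of finite dimensional algebras, and simple transitive $2$-representations take the place of simple modules. The main general tools for classifying the latter, such as the coalgebra $1$-morphisms of \cite{MMMT} and the reduction to $H$-cells in \cite{MMMTZ}, need all $1$-morphisms to have adjoints. A recent survey is \cite{Mi}.

The basic example without adjoints is the $2$-category $\cC_A$ of projective bimodules over a finite dimensional algebra $A$. Its simple transitive $2$-representations are all cell $2$-representations. This was proved in \cite{MM5} for self-injective $A$, and in \cite{MMZ2} for every $A$.

Much less is known about the $2$-full $2$-subcategories of $\cC_A$. Zimmermann \cite{Zi} treated certain subcategories for star algebras, and Stroi\'nski \cite{St1} those associated to self-injective cores; in the cases they settled, only cell $2$-representations occur. Zimmermann also considered the subcategory $\cB_n$ given by the left cell of the centre of a star with $n$ leaves. His conjecture, in the formulation of \cite{St2}, says that the simple transitive $2$-representations with this cell as apex are indexed by the set partitions of $\{1,\ldots,n\}$. In \cite{St2}, Stroi\'nski constructed a $2$-representation for every set partition by means of weighted colimits, and \cite[Theorem 5.10]{St2} states that there are no others.

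In this paper we solve the classification problem for every $2$-full $2$-subcategory of $\cC_A$, over every connected algebra $A$. We also allow bimodules $X\otimes_{\Bbbk}Y$ with $X$ and $Y$ not projective. Applied to $\cB_n$, the solution shows that the list in \cite{St2} is incomplete for all $n\geq 2$.

We now describe the results. Call an indecomposable $A$-$A$-bimodule \emph{split} if it is isomorphic to $X\otimes_{\Bbbk}Y$, for a left module $X$ and a right module $Y$. A \emph{split bicategory} is a finitary $2$-full subbicategory $\cC$ of the bicategory of $A$-$A$-bimodules in which every indecomposable $1$-morphism is split or is a summand of $A$. If $\cJ$ is an idempotent two-sided cell of $\cC$ consisting of split bimodules, then $\add\cJ=\add(P\otimes_{\Bbbk}Q)$ for a left module $P$ and a right module $Q$. The algebras $\End_A(P)$ and $D=\End_A(Q)$ have commuting actions on $V=Q\otimes_AP$. We therefore have an inclusion
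\[
 S:=\operatorname{Im}\big(\End_A(P)\to\End_{\Bbbk}(V)\big)\ \subseteq\ R:=\End_D(V).
\]

\begin{theoremA}[{Theorem \ref{SplitTheorem}, Proposition \ref{Homs}}]
There is a bijection $B\mapsto\bM_B$ from the set of algebras $B$ with $S\subseteq B\subseteq R$ to the set of equivalence classes of simple transitive birepresentations of $\cC$ with apex $\cJ$. The underlying category of $\bM_B$ is $B^{\op}\proj$, and $\bM_S$ is the cell birepresentation. The category of strong transformations from $\bM_B$ to $\bM_{B'}$ is equivalent to $\vect$ if $B\subseteq B'$, and is zero otherwise.
\end{theoremA}

Thus the cell birepresentation is the only one with apex $\cJ$ exactly when the double centralizer property $S=R$ holds. This property is immediate in the situations of \cite{MMZ2} and \cite{St1}, so their classification theorems are special cases. In general, any inclusion of finite dimensional algebras can occur as $S\subseteq R$. For the zigzag algebra of an arbitrary graph, Theorem \ref{Zigzag} determines when the classification is finite and makes it combinatorial in that case. For stars, it gives the following.

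\begin{theoremB}[{Theorem \ref{Star}, Proposition \ref{Comparison}}]
Up to equivalence, the simple transitive birepresentations of $\cB_n$ whose apex is not the cell of the identity are indexed by the preorders on $\{1,\ldots,n\}$. The birepresentations constructed in \cite{St2} are those indexed by equivalence relations.
\end{theoremB}

For $n=1,\ldots,5$, there are thus $1,4,29,355,6942$ such birepresentations, in place of $1,2,5,15,52$. Example \ref{Counter} gives the smallest missing one, and Remark \ref{Gap} identifies the step of \cite{St2} that fails for it.

Theorem A is deduced from Theorem \ref{General}, which allows $\cC$ to contain arbitrary further bimodules. That theorem covers all birepresentations on which some split bimodule acts non-trivially. It does not address the non-split apexes studied in \cite{JS}.

As in \cite{Zi} and \cite{St2}, we study an unknown birepresentation through a strong transformation into it from a known one. Recording the result as an enlargement of the morphism spaces is close to the description of cyclic module categories by Tambara monoids in \cite{St3}. The new step is to choose the transformation \emph{indecomposable}. Its endomorphism algebra is then local, and the residue map of that algebra produces a faithful equivariant functor to $D$-modules. No adjunctions, abelianizations or action matrices are needed. The classical model is the description of a simple module as the image of a map from an induced to a coinduced module, in the theory of idempotent truncation (cf.\ \cite[Section 6.2]{Gr}). For birepresentations, the stable subcategories containing the image are simple as well.

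Section \ref{s2} fixes conventions. Section \ref{s3} constructs the birepresentations $\bM_B$ and proves the general classification. Section \ref{s4} applies it to split bicategories, and Section \ref{s5} treats zigzag algebras and $\cB_n$.

\section{Preliminaries}\label{s2}

We use the bicategorical language of \cite{MMMTZ} and \cite{St2}. By \cite[2.3]{MMMTZ}, passing to a strictification and its $2$-representations does not change the classification problem.

\subsection{Notation}
The field $\Bbbk$ is algebraically closed, of any characteristic. Algebras and modules are finite dimensional, subalgebras contain the unit, and categories and functors are $\Bbbk$-linear. We fix an algebra $A$.
\begin{itemize}
\item The symbol $\otimes$ means $\otimes_{\Bbbk}$. Tensor products over $A$, of objects and of morphisms, are written by juxtaposition. So, for a bimodule $\rG$, a left module $X$ and a right module $Y$, we have the left module $\rG X$, the right module $Y\rG$ and the vector space $YX$.
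\item The associativity and unit isomorphisms of these tensor products are suppressed. For instance, $(Z\otimes Y)X=Z\otimes YX$ for a left module $Z$.
\item A vector $v$ of a vector space $K$ is also viewed as a map $\Bbbk\to K$. It gives a map $Z\otimes v:Z\to Z\otimes K$, and a functional $\xi\in K^*$ gives $Z\otimes\xi:Z\otimes K\to Z$.
\end{itemize}

\subsection{Bicategories of bimodules and their birepresentations}
A category is \emph{finitary} if it is equivalent to $B\proj$ for an algebra $B$. A \emph{bicategory of bimodules} $\cC$ is a full subcategory of the category of $A$-$A$-bimodules which contains $A$ and is closed under $\otimes_A$, finite direct sums and summands. We view it as a bicategory with one object, and call it finitary if this subcategory is finitary.

A \emph{birepresentation} $\bM$ of $\cC$ is a left module category over this monoidal category. We write $\rG\act-$ for the functor $\bM\rG$. We call $\bM$ finitary if its underlying category is finitary. A \emph{strong transformation} $\Sigma:\bN\to\bM$ is a functor together with isomorphisms
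\[
 \mathfrak{s}_{\rG,X}:\rG\act\Sigma X\to\Sigma(\rG\act X),
\]
natural in $\rG$ and $X$, and compatible with the associators and unitors. A \emph{modification} is a natural transformation commuting with these isomorphisms. We obtain categories $\Hom_{\cC}(\bN,\bM)$. A strong transformation whose underlying functor is an equivalence is an equivalence of birepresentations.

The principal birepresentation $\mathbf{P}$ is $\cC$ acting on itself. An object $M$ of $\bM$ gives a strong transformation $\Theta_M:\mathbf{P}\to\bM$, $\rG\mapsto\rG\act M$, which is functorial in $M$.

A non-zero birepresentation is \emph{simple} if its only ideals stable under all the functors $\rG\act-$ are zero and the whole category. It is \emph{simple transitive} if it is simple and finitary. In that case, for $M\neq0$, every object is a summand of some $\rG\act M$.

\begin{lemma}\label{Standard}
\begin{enumerate}[(i)]
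\item If $\bN$ and $\bM$ are finitary, then every object of $\Hom_{\cC}(\bN,\bM)$ is a finite direct sum of objects with finite dimensional local endomorphism algebras.
\item A non-zero strong transformation from a simple birepresentation is faithful.
\item The Karoubi envelope $\bE^{\mathrm{K}}$ of a birepresentation $\bE$ is a birepresentation, and it is simple if and only if $\bE$ is. If $\bM$ is idempotent split, then restriction $\Hom_{\cC}(\bE^{\mathrm{K}},\bM)\to\Hom_{\cC}(\bE,\bM)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A modification is determined by its component at an additive generator, so the morphism spaces are finite dimensional. Direct sums are formed componentwise. An idempotent modification splits componentwise, and the structure isomorphisms restrict to its image since they commute with it. So the category is Krull--Schmidt.

(ii) The morphisms sent to zero form a stable ideal.

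(iii) A morphism $(X,p)\to(X',p')$ of $\bE^{\mathrm{K}}$ lies in an ideal if and only if the underlying morphism $X\to X'$ does. Hence restriction is a bijection on ideals, and it preserves and reflects stability. The rest is the universal property of the Karoubi envelope; see \cite[Subsection 3.2]{St2}.
\end{proof}

\subsection{Cells}
For indecomposable $1$-morphisms of a finitary $\cC$, write $\rF\leq_J\rF'$ if $\rF'$ is a summand of some $\rG\rF\rH$. The classes of the associated equivalence relation are the \emph{two-sided cells}. Taking $\rH=A$ gives the \emph{left cells}. A two-sided cell is \emph{idempotent} if one of its elements is a summand of a product of two of its elements. Among the two-sided cells not annihilating a simple transitive birepresentation there is a greatest one, its \emph{apex} (\cite{CM}).

If $\rF$ belongs to a left cell $\mathcal{L}$, then the subbirepresentation $\add\{\rG\rF\mid\rG\in\cC\}$ of $\mathbf{P}$ has a unique maximal stable ideal. The quotient is the \emph{cell birepresentation} $\mathbf{C}_{\mathcal{L}}$; see \cite[Subsection 6.5]{MM2}.

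\section{Birepresentations from intermediate algebras}\label{s3}

\subsection{Admissible pairs and extensions}
Let $\cC$ be a bicategory of bimodules.

\begin{definition}
A left module $P$ and a right module $Q$ form an \emph{admissible pair} if $P\otimes Q\in\cC$, and $\rG P\in\add P$ and $Q\rG\in\add Q$ for all $\rG\in\cC$.
\end{definition}

Throughout this section we fix an admissible pair, and set
\[
 \cP=\add P,\quad \cQ=\add Q,\quad \rF=P\otimes Q,\quad V=QP,\quad D=\End_A(Q).
\]
If $V=0$, then $\rF\rG\rF=0$ for all $\rG$, and so $\rF$ annihilates every simple transitive birepresentation. We therefore assume that $V\neq0$. Let $R=\End_D(V)$, and let $S\subseteq R$ be the image of $\End_A(P)$. An \emph{intermediate algebra} is a subalgebra of $R$ containing $S$.

Tensoring over $A$ gives a finitary birepresentation $\bN$ with underlying category $\cP$.

\begin{definition}
An \emph{extension} $\bE$ of $\bN$ consists of a category $\cE$ with the same objects as $\cP$, a functor $\cP\to\cE$, $u\mapsto\ov{u}$, which is the identity on objects, and endofunctors $\rG\act-$ of $\cE$, for $\rG\in\cC$, given on objects by $X\mapsto\rG X$. We require that
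\begin{align}
 &\rG\act\ov{u}=\ov{\rG u},\tag{E1}\label{E1}\\
 &\rG\act(\rH\act g)=(\rG\rH)\act g\quad\text{and}\quad A\act g=g,\tag{E2}\label{E2}\\
 &\ov{\alpha X'}\circ(\rG\act g)=(\rH\act g)\circ\ov{\alpha X},\tag{E3}\label{E3}
\end{align}
for all morphisms $u$ of $\cP$, all $g\in\cE(X,X')$ and all $2$-morphisms $\alpha:\rG\to\rH$.
\end{definition}

The functor $u\mapsto\ov{u}$ need not be faithful. An extension is a birepresentation in which $\alpha$ acts by the morphisms $\ov{\alpha X}$. Its associators and unitors are the images of those of $\bN$. They are suppressed in \eqref{E2}, which expresses their naturality, and they inherit the coherence axioms from $\bN$.

\begin{lemma}\label{Pullback}
Let $\bM$ be simple transitive and let $\Sigma:\bN\to\bM$ be a non-zero strong transformation. There is an extension $\bE_{\Sigma}$ with morphism spaces $\Hom(\Sigma X,\Sigma X')$ and with $\ov{u}=\Sigma u$, such that $\bE_{\Sigma}^{\mathrm{K}}\simeq\bM$. The modifications $\Sigma\to\Sigma$ are the families of endomorphisms $\lambda_Z$ of the objects $Z$ of $\bE_{\Sigma}$ which satisfy
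\begin{equation}\label{Modif}
 \ov{u}\circ\lambda_Z=\lambda_{Z'}\circ\ov{u}\quad\text{and}\quad\rG\act\lambda_Z=\lambda_{\rG Z},
\end{equation}
for all $u\in\cP(Z,Z')$ and $\rG\in\cC$.
\end{lemma}

\begin{proof}
For $g:\Sigma X\to\Sigma X'$, define the action of $\rG$ on $g$ in $\bE_{\Sigma}$ to be $\mathfrak{s}_{\rG,X'}\circ\bM\rG(g)\circ\mathfrak{s}_{\rG,X}^{-1}$. Naturality of $\mathfrak{s}$ in $X$ gives \eqref{E1}. The compatibility of $\mathfrak{s}$ with the associators and unitors of $\bM$, together with their naturality, gives \eqref{E2}. Naturality of $\mathfrak{s}$ in $\rG$ and naturality of $\bM\alpha$ give \eqref{E3}. Equations \eqref{Modif} restate the definition of a modification.

By construction, $X\mapsto\Sigma X$, $g\mapsto g$, together with $\mathfrak{s}$, is a fully faithful strong transformation $\bE_{\Sigma}\to\bM$. The morphisms of $\bM$ which factor through an object of the form $\Sigma X$ constitute a non-zero stable ideal. This ideal contains all identities, so every object of $\bM$ is a summand of some $\Sigma X$. Hence the induced transformation $\bE_{\Sigma}^{\mathrm{K}}\to\bM$ is an equivalence.
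\end{proof}

We will need a supply of strong transformations from $\bN$. Let $\Gamma:\bN\to\mathbf{P}$ be the strong transformation $Z\mapsto Z\otimes Q$. For a finitary $\bM$ and an object $M$ of $\bM$, set
\[
 T(M):=\Theta_M\circ\Gamma\in\Hom_{\cC}(\bN,\bM),\quad\text{so that }T(M)(Z)=(Z\otimes Q)\act M.
\]
This is a $\Bbbk$-linear functor of $M$. For any $\Sigma:\bN\to\bM$, the isomorphisms $\mathfrak{s}_{\rG,P}$ form an invertible modification $\Theta_{\Sigma P}\to\Sigma\circ\Theta_P$. The transformation $\Theta_P\circ\Gamma:\bN\to\bN$ is $Z\mapsto Z\otimes V$, a direct sum of $\dim V$ copies of the identity. Hence
\begin{equation}\label{Multiple}
 T(\Sigma P)\simeq\Sigma^{\oplus\dim V}\quad\text{in }\Hom_{\cC}(\bN,\bM).
\end{equation}

\subsection{The birepresentations \texorpdfstring{$\bM_B$}{MB}}
Let $\widehat{\cP}$ be the category with the same objects as $\cP$, in which a morphism $\phi:X\to X'$ is a family of linear maps $\phi_Y:YX\to YX'$, natural in $Y\in\cQ$. Since $\cQ=\add Q$, the map $\phi\mapsto\phi_Q$ identifies $\widehat{\cP}(X,X')$ with $\Hom_D(QX,QX')$. In particular, $\widehat{\cP}(P,P)=R$. For a morphism $u$ of $\cP$ and for $\rG\in\cC$, define
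\[
 \widehat{u}_Y:=Yu\quad\text{and}\quad(\rG\act\phi)_Y:=\phi_{Y\rG}.
\]
These data give an extension $\widehat{\bN}$. Indeed, \eqref{E1} and \eqref{E2} are immediate, and the $Y$-component of \eqref{E3} is the naturality of $\phi$ with respect to $Y\alpha$.

Let $Z\in\cP$ and $Y,Y'\in\cQ$. Naturality with respect to the maps $v\otimes Y:Y\to Y'Z\otimes Y$, for $v\in Y'Z$, gives $\phi_{Y'Z\otimes Y}=Y'Z\otimes\phi_Y$. In other words,
\begin{equation}\label{Key}
 (Z\otimes Y)\act\phi=\widehat{Z\otimes\phi_Y}.
\end{equation}
Thus $\rF\act-$ sends every morphism of $\widehat{\cP}$ to one which comes from $\cP$. It is also faithful, since $(\rF\act\phi)_Q=\id_V\otimes\phi_Q$.

For an intermediate algebra $B$, let $\cE_B(X,X')\subseteq\widehat{\cP}(X,X')$ be the span of the morphisms $\widehat{u'}\circ b\circ\widehat{u}$, where $u\in\cP(X,P)$, $b\in B$ and $u'\in\cP(P,X')$.

\begin{lemma}\label{Subcategories}
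\begin{enumerate}[(i)]
\item The map $B\mapsto\cE_B$ is a bijection from intermediate algebras to $\Bbbk$-linear subcategories of $\widehat{\cP}$ containing all the morphisms $\widehat{u}$. Its inverse is $\cE\mapsto\cE(P,P)$.
\item The class of $\rG\in\cC$ such that $\rG\act-$ preserves $\cE_B$ is closed under direct sums and summands. It contains $A$, $\rF$, and every $\rG$ with $Q\rG P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $S\subseteq B$, the spaces $\cE_B(X,X')$ are closed under composition, and $\cE_B(P,P)=B$. Every identity morphism of $\cP$ is a sum of morphisms factoring through $P$. It follows that $\cE_B$ contains all $\widehat{u}$, and that any subcategory $\cE$ as in the statement equals $\cE_B$ for $B=\cE(P,P)$.

(ii) If $\id_{\rG}=\sum_k\beta_k\circ\alpha_k$, with $\alpha_k:\rG\to\rG_k$ and $\beta_k:\rG_k\to\rG$, then \eqref{E3} gives
\[
 \rG\act\phi=\sum_k\widehat{\beta_kX'}\circ(\rG_k\act\phi)\circ\widehat{\alpha_kX}.
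\]
This proves the first claim. The class contains $A$ by \eqref{E2} and $\rF$ by \eqref{Key}. If $Q\rG P=0$, then $\rG\act\phi=0$ for all $\phi$.
\end{proof}

\begin{definition}
An intermediate algebra $B$ is \emph{stable} if $\cE_B$ is preserved by $\rG\act-$ for all $\rG\in\cC$. In that case $\cE_B$ underlies an extension $\bE_B$. We set $\bM_B:=\bE_B^{\mathrm{K}}$, and denote by $\Sigma_B:\bN\to\bM_B$ the strong transformation $u\mapsto\widehat{u}$, whose structure isomorphisms are identities.
\end{definition}

\begin{proposition}\label{Existence}
For a stable $B$, the birepresentation $\bM_B$ is simple transitive and is not annihilated by $\rF$. Its underlying category is equivalent to $B^{\op}\proj$.
\end{proposition}

\begin{proof}
The underlying category is additive and idempotent split, with additive generator $P$, whose endomorphism algebra is $B\neq0$. This gives the last claim, and also $\rF\act P=P\otimes V\neq0$.

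Let $\phi:X\to X'$ be a non-zero morphism of $\cE_B$. Choose $v\in QX$ and $\xi\in(QX')^*$ with $\xi(\phi_Q(v))=1$. By \eqref{Key},
\[
 \widehat{P\otimes\xi}\circ(\rF\act\phi)\circ\widehat{P\otimes v}=\id_P.
\]
So a stable ideal containing $\phi$ contains $\id_P$, and hence all morphisms. Now apply Lemma \ref{Standard}(iii).
\end{proof}

\subsection{Strong transformations}

\begin{lemma}\label{FromN}
Let $B$ be stable. Then $\End(\Sigma_B)=\Bbbk$, and every strong transformation $\bN\to\bM_B$ is isomorphic to $\Sigma_B^{\oplus m}$ for some $m\geq0$.
\end{lemma}

\begin{proof}
Let $\lambda\in\End(\Sigma_B)$ and $r=\lambda_P\in B$. We compute the $Q$-component of $\lambda_{P\otimes V}$, an endomorphism of $V\otimes V$, in two ways. Naturality with respect to the maps $P\otimes v$ shows that it is $r\otimes\id_V$. Since $P\otimes V=\rF P$ and $\lambda_{\rF P}=\rF\act r$, it is also $\id_V\otimes r$. Hence $r$ is a scalar, and so is $\lambda$.

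Let $\Sigma:\bN\to\bM_B$ be a strong transformation. We have $\Sigma P\in\add(\Sigma_BP)$, and so $T(\Sigma P)\in\add T(\Sigma_BP)$. By \eqref{Multiple}, this means that $\Sigma\in\add\Sigma_B$. The claim follows, since $\End(\Sigma_B)=\Bbbk$.
\end{proof}

\begin{proposition}\label{Homs}
Let $B,B'$ be stable. If $B\not\subseteq B'$, then $\Hom_{\cC}(\bM_B,\bM_{B'})=0$. If $B\subseteq B'$, then this category is equivalent to $\vect$, and its indecomposable object is the transformation $\Omega$ induced by the inclusion $\cE_B\subseteq\cE_{B'}$.
\end{proposition}

\begin{proof}
By Lemma \ref{Standard}(iii), it is enough to consider strong transformations $\Phi:\bE_B\to\bM_{B'}$. Lemma \ref{FromN} gives an invertible modification $\Phi\circ\Sigma_B\to\Sigma_{B'}^{\oplus m}$. The categories $\cE_B$ and $\cP$ have the same objects, so we may conjugate $\Phi$ by the components of this modification. We may thus assume that $\Phi\circ\Sigma_B=\Sigma_{B'}^{\oplus m}$, including the structure isomorphisms.

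Now $\Phi(X)=X^{\oplus m}$, and $\Phi$ sends $g\in\cE_B(X,X')$ to a matrix with entries $\Phi_{ij}(g)\in\cE_{B'}(X,X')$. These satisfy
\[
 \Phi_{ij}(\widehat{u})=\delta_{ij}\widehat{u}\quad\text{and}\quad\Phi_{ij}(\rG\act g)=\rG\act\Phi_{ij}(g).
\]
By \eqref{Key}, the morphism $\rF\act g$ is of the form $\widehat{u}$. Therefore, in $\widehat{\cP}$,
\[
 \rF\act\Phi_{ij}(g)=\Phi_{ij}(\rF\act g)=\delta_{ij}\,\rF\act g.
\]
As $\rF\act-$ is faithful, $\Phi_{ij}(g)=\delta_{ij}g$. If $m>0$, it follows that $B\subseteq B'$ and $\Phi=\Omega^{\oplus m}$. Finally, an endomorphism of $\Omega$ is determined by the induced endomorphism of $\Omega\circ\Sigma_B=\Sigma_{B'}$, so it is a scalar.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{Exhaustion}
Let $\bM$ be a simple transitive birepresentation not annihilated by $\rF$. Then $\bM\simeq\bM_B$ for some stable $B$.
\end{proposition}

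\begin{proof}
Choose $M$ with $\rF\act M\neq0$. Then $T(M)\neq0$, so by Lemma \ref{Standard}(i) it has a non-zero summand $\Sigma:\bN\to\bM$ whose endomorphism algebra $L$ is finite dimensional and local. Since $\Bbbk$ is algebraically closed, there is an algebra homomorphism $\chi:L\to\Bbbk$. Let $\bE=\bE_{\Sigma}$ be the extension of Lemma \ref{Pullback}, with underlying category $\cE$. It is simple, by Lemma \ref{Standard}(iii). We will embed it in $\widehat{\bN}$.

\emph{Step 1: matrix coefficients.} Let $g\in\cE(X,X')$, $Y\in\cQ$, $v\in YX$ and $\xi\in(YX')^*$. For $Z\in\cP$, define $\lambda_Z\in\cE(Z,Z)$ as the composite
\[
 Z\xrightarrow{\ \ov{Z\otimes v}\ }Z\otimes YX\xrightarrow{\ (Z\otimes Y)\act g\ }Z\otimes YX'\xrightarrow{\ \ov{Z\otimes\xi}\ }Z.
\]
For $u\in\cP(Z,Z')$, Equation \eqref{E3} with $\alpha=u\otimes Y$ gives
\begin{align*}
 \ov{u}\circ\lambda_Z
 &=\ov{Z'\otimes\xi}\circ\ov{u\otimes YX'}\circ\big((Z\otimes Y)\act g\big)\circ\ov{Z\otimes v}\\
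 &=\ov{Z'\otimes\xi}\circ\big((Z'\otimes Y)\act g\big)\circ\ov{u\otimes YX}\circ\ov{Z\otimes v}
 =\lambda_{Z'}\circ\ov{u}.
\end{align*}
Applying $\rG\act-$ to the three factors of $\lambda_Z$, and using \eqref{E1} and \eqref{E2}, gives $\rG\act\lambda_Z=\lambda_{\rG Z}$. By \eqref{Modif}, the family $(\lambda_Z)$ is an element of $L$. We denote it by $[\xi,g,v]_Y$. It is linear in each of $\xi$, $g$ and $v$.

\emph{Step 2: identities.} Let $g\in\cE(X,X')$ and $g'\in\cE(X',X'')$, let $u\in\cP(X,X')$ and $t\in\cQ(Y,Y')$, and let $(v_k)$ be a basis of $YX'$ with dual basis $(\xi_k)$. For all $v$ and $\xi$ in the appropriate spaces, we have
\begin{align}
 [\xi\circ tX',g,v]_Y&=[\xi,g,(tX)(v)]_{Y'},\label{I1}\\
 [\xi,\ov{u},v]_Y&=\xi\big((Yu)(v)\big)\cdot1_L,\label{I2}\\
 [\xi,g'\circ g,v]_Y&=\textstyle\sum_k[\xi,g',v_k]_Y\,[\xi_k,g,v]_Y,\label{I3}\\
 [\xi,\rG\act g,v]_Y&=[\xi,g,v]_{Y\rG}.\label{I4}
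\end{align}
Indeed, \eqref{I1} follows from \eqref{E3} with $\alpha=Z\otimes t$, and \eqref{I2} follows from \eqref{E1}. For \eqref{I3}, insert
\[
 \id_{Z\otimes YX'}=\sum_k\ov{Z\otimes v_k}\circ\ov{Z\otimes\xi_k}
\]
between $(Z\otimes Y)\act g'$ and $(Z\otimes Y)\act g$. For \eqref{I4}, note that $(Z\otimes Y)\act(\rG\act g)=(Z\otimes Y\rG)\act g$ by \eqref{E2}.

\emph{Step 3: the embedding.} For $g\in\cE(X,X')$, define linear maps $\Psi(g)_Y:YX\to YX'$ by
\[
 \xi\big(\Psi(g)_Y(v)\big)=\chi\big([\xi,g,v]_Y\big).
\]
By \eqref{I1} they are natural in $Y$, so $\Psi(g)\in\widehat{\cP}(X,X')$. By \eqref{I2} we have $\Psi(\ov{u})=\widehat{u}$; in particular, $\Psi$ preserves identities. By \eqref{I3} and the multiplicativity of $\chi$, it preserves composition. By \eqref{I4} we have $\Psi(\rG\act g)=\rG\act\Psi(g)$. In any extension, the associators, the unitors and the actions of $2$-morphisms come from $\cP$, so $\Psi$ preserves these too.

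Thus $\Psi:\bE\to\widehat{\bN}$ is a strong transformation which is the identity on objects and has identity structure isomorphisms. It is non-zero because $V\neq0$. By Lemma \ref{Standard}(ii), it is faithful. Its image is a subcategory of $\widehat{\cP}$ which contains all $\widehat{u}$ and is preserved by all $\rG\act-$. By Lemma \ref{Subcategories}(i), this image is $\cE_B$ for a stable $B$. Hence $\bE\simeq\bE_B$, and $\bM\simeq\bE^{\mathrm{K}}\simeq\bM_B$.
\end{proof}

\begin{theorem}\label{General}
Let $(P,Q)$ be an admissible pair for $\cC$, with $Q\otimes_AP\neq0$. Then $B\mapsto\bM_B$ is a bijection from the set of stable intermediate algebras to the set of equivalence classes of simple transitive birepresentations of $\cC$ not annihilated by $P\otimes Q$.
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{Existence} and surjective by Proposition \ref{Exhaustion}. If $\bM_B\simeq\bM_{B'}$, then Proposition \ref{Homs} gives both $B\subseteq B'$ and $B'\subseteq B$.
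\end{proof}

For any left module $P$ and right module $Q$, the category $\cC(P,Q):=\add\{A,P\otimes Q\}$ is a finitary bicategory of bimodules, and $(P,Q)$ is admissible for it. Lemma \ref{Subcategories}(ii) shows that stability is then automatic.

\begin{corollary}\label{Rectangular}
If $Q\otimes_AP\neq0$, then the simple transitive birepresentations of $\cC(P,Q)$ not annihilated by $P\otimes Q$ are classified by all the intermediate algebras.
\end{corollary}

\section{Bicategories of split bimodules}\label{s4}

The term \emph{split} is taken from \cite{MMZ1}, where the left factor is also required to be projective. For left modules $X,X'$ and right modules $Y,Y'$, we have
\[
 \Hom_{A\text{-}A}(X\otimes Y,X'\otimes Y')=\Hom_A(X,X')\otimes\Hom_A(Y,Y').
\]
Since $\Bbbk$ is algebraically closed, a tensor product of local algebras is local. So $X\otimes Y$ is indecomposable if and only if $X$ and $Y$ are. In that case, its restrictions to the two sides determine $X$ and $Y$ up to isomorphism.

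\subsection{Split cells}
The first lemma shows that, for finitary $\cC$, Theorem \ref{General} accounts for every simple transitive birepresentation on which some split bimodule acts non-trivially.

\begin{lemma}\label{Generated}
Let $\cC$ be a finitary bicategory of bimodules, and let $0\neq X\otimes Y\in\cC$. There is an admissible pair $(P,Q)$ with
\[
 \add P=\add\{\rG X\mid\rG\in\cC\}\quad\text{and}\quad\add Q=\add\{Y\rG\mid\rG\in\cC\}.
\]
The bimodules $P\otimes Q$ and $X\otimes Y$ annihilate the same birepresentations.
\end{lemma}

\begin{proof}
Let $\rH$ be an additive generator of $\cC$ having $A$ as a summand, and take $P=\rH X$ and $Q=Y\rH$. These have the stated additive closures. The bimodule $P\otimes Q=\rH(X\otimes Y)\rH$ lies in $\cC$ and has $X\otimes Y$ as a summand. All the claims follow.
\end{proof}

Now let $\cC$ be a split bicategory. Let $\rF_s=X_s\otimes Y_s$, for $s\in I$, represent the isomorphism classes of its split indecomposable $1$-morphisms. Make $I$ a directed graph, with an arrow $s\to t$ if $Y_sX_t\neq0$. We have
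\begin{equation}\label{Walk}
 \rF_{s_1}\cdots\rF_{s_k}=X_{s_1}\otimes Y_{s_1}X_{s_2}\otimes\cdots\otimes Y_{s_{k-1}}X_{s_k}\otimes Y_{s_k}.
\end{equation}
This is a non-zero multiple of $X_{s_1}\otimes Y_{s_k}$ if $s_1\to\cdots\to s_k$ is a walk, and is zero otherwise. By a \emph{component} we mean a strongly connected component of $I$ which contains at least one arrow, possibly a loop.

\begin{lemma}\label{Cells}
\begin{enumerate}[(i)]
\item The idempotent two-sided cells consisting of split bimodules are the sets $\cJ_K=\{\rF_s\mid s\in K\}$, where $K$ is a component. Moreover, $\cJ_K=\{X_s\otimes Y_t\mid s,t\in K\}$.
\item If $\bM$ is simple transitive and is not annihilated by $\rF_s$, then $s$ lies in a component $K$, and the apex of $\bM$ is $\cJ_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $1$-morphism lies in $\add\{A,\rF_q\mid q\in I\}$. So \eqref{Walk} shows that, if $\rF_s\rG\rF_t\neq0$ for some $\rG$, then there is a walk of positive length from $s$ to $t$. Note also that every indecomposable summand of $\rG\rF_s\rH$ is split.

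(i) Let $K$ be a component and $s,t\in K$. By \eqref{Walk}, $X_s\otimes Y_t\simeq\rF_r$ for some $r\in I$. The vertex $r$ has the same predecessors as $s$ and the same successors as $t$, so $r\in K$. This proves the last claim. A closed walk from $s$ through $t$ shows that $\rF_t\leq_J\rF_s$, so $\cJ_K$ lies in one two-sided cell. An arrow of $K$ shows that this cell is idempotent.

Suppose that $\rF_s$, with $s\in K$, is a summand of $\rG\rF_r\rH$. Choose arrows $s'\to s\to s''$ in $K$. Then $\rF_{s'}\rG\rF_r\rH\rF_{s''}\neq0$, so there are walks from $s'$ to $r$ and from $r$ to $s''$, and $r\in K$. Hence $\cJ_K$ is a whole two-sided cell.

Conversely, if $\rF_r$ lies in an idempotent two-sided cell, then $\rF_r\rG\rF_r\neq0$ for some $\rG$. So $r$ lies in a component.

(ii) Suppose that $\rF_s\act M\neq0$ and $\rF_t\act M'\neq0$. Then $M$ is a summand of some $\rG\act(\rF_t\act M')$. Hence $\rF_s\rG\rF_t\neq0$, and there is a walk of positive length from $s$ to $t$. So the indices of all split $1$-morphisms not annihilating $\bM$ lie in a single component $K$. No non-split indecomposable is above a split one in the order $\leq_J$, so $\cJ_K$ is the apex.
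\end{proof}

\subsection{The classification for split bicategories}
Let $\cJ=\cJ_K$. By Lemma \ref{Cells}(i), we have $\add\cJ=\add(P_{\cJ}\otimes Q_{\cJ})$, where $P_{\cJ}$ and $Q_{\cJ}$ are any additive generators of $\add\{X_s\mid s\in K\}$ and $\add\{Y_s\mid s\in K\}$.

\begin{theorem}\label{SplitTheorem}
Let $\cC$ be a split bicategory, and let $\cJ$ be an idempotent two-sided cell consisting of split bimodules. Let $V=Q_{\cJ}\otimes_AP_{\cJ}$. Let $S$ be the image of $\End_A(P_{\cJ})$ in $\End_{\Bbbk}(V)$, and let $R$ be the centralizer of $\End_A(Q_{\cJ})$ in $\End_{\Bbbk}(V)$. Then $B\mapsto\bM_B$ is a bijection
\[
 \big\{\text{algebras }S\subseteq B\subseteq R\big\}\longrightarrow
 \left\{\begin{array}{c}\text{simple transitive birepresentations}\\ \text{of }\cC\text{ with apex }\cJ\end{array}\right\}\Big/\simeq.
\]
For every left cell $\mathcal{L}\subseteq\cJ$, we have $\mathbf{C}_{\mathcal{L}}\simeq\bM_S$.
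\end{theorem}

\begin{proof}
Apply Lemma \ref{Generated} to $P_{\cJ}\otimes Q_{\cJ}$. Only additive closures matter, so we may take the resulting admissible pair to be $P=P_{\cJ}\oplus P'$ and $Q=Q_{\cJ}\oplus Q'$, where $P'$ has no non-zero summand in $\add P_{\cJ}$, and $Q'$ has none in $\add Q_{\cJ}$. Each indecomposable summand of $P$ is some $X_r$, where $r$ has an arrow into $K$. Each indecomposable summand of $Q$ is some $Y_q$, where $q$ receives an arrow from $K$.

If $Y_qX_r\neq0$ for such $q$ and $r$, then $q,r\in K$. Hence $QP'=0$ and $Q'P=0$. It follows that $QP=V$, and that the projections onto $P_{\cJ}$ and $Q_{\cJ}$ act on $V$ as the identity. So the algebras $S$ and $R$ attached to $(P,Q)$ in Section \ref{s3} are those of the statement.

Similarly, if $Q\rF_pP\neq0$, then there is a walk $q\to p\to r$ with $q$ and $r$ as above. Then $p\in K$, and $\rF_p\in\add(P\otimes Q)$. By Lemma \ref{Subcategories}(ii), every intermediate algebra is stable. By Lemmas \ref{Generated} and \ref{Cells}(ii), a simple transitive birepresentation has apex $\cJ$ if and only if it is not annihilated by $P\otimes Q$. The bijection now follows from Theorem \ref{General}.

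Let $\rF_t\in\mathcal{L}$. By \eqref{Walk}, the category $\add\{\rG\rF_t\mid\rG\in\cC\}$ contains $P_{\cJ}\otimes Y_t$, so it consists of the bimodules $Z\otimes Y_t$ with $Z\in\add P$. The spaces $\Hom_A(Z,Z')\otimes\Rad\End_A(Y_t)$ form a stable ideal of it, and $Z\mapsto Z\otimes Y_t$ is an equivalence from $\bN$ to the quotient. In turn, $\bE_S$ is a simple quotient of $\bN$. Hence $\bE_S\simeq\mathbf{C}_{\mathcal{L}}$. In particular, $\bE_S$ is idempotent split, and so $\bM_S\simeq\mathbf{C}_{\mathcal{L}}$.
\end{proof}

\begin{remark}\label{Trivial}
Suppose that $A$ is connected and not simple. Then the only remaining apex is $\{A\}$, and its only simple transitive birepresentation is its cell birepresentation. Indeed, if all split bimodules act by zero, then every ideal is stable. The underlying category is therefore $\vect$, and the local algebra $\End_{A\text{-}A}(A)$ acts through its residue field. So Theorem \ref{SplitTheorem} completes the classification for $\cC$.
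\end{remark}

\begin{corollary}\label{DoubleCentralizer}
The cell birepresentation is the only simple transitive birepresentation with apex $\cJ$ if and only if $S=R$. This holds in each of the following cases:
\begin{enumerate}[(i)]
\item $A\in\add Q_{\cJ}$;
\item $P_{\cJ}=Ae$ and $Q_{\cJ}=fA$, for idempotents $e,f$ with $e\in fAf$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{SplitTheorem}. In case (i), view an element of $R$ as a family $\phi_Y$, natural in $Y\in\add Q_{\cJ}$. Naturality with respect to the maps $A\to Y$ shows that $\phi_A\in\End_A(P_{\cJ})$ and $\phi_Y=Y\phi_A$. In case (ii), we have $V=De$ for $D=fAf$, and every $D$-endomorphism of $De$ is right multiplication by an element of $eAe$.
\end{proof}

Taking $P_{\cJ}=Q_{\cJ}=A$ recovers the classification in \cite{MMZ2}. Case (ii) gives the conclusion of \cite{St1} without the hypothesis of a self-injective core. The next result shows how far a general split bicategory can be from these cases.

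\begin{proposition}\label{Universal}
\begin{enumerate}[(i)]
\item Every inclusion $S_0\subseteq R_0$ of non-zero algebras is isomorphic to the inclusion $S\subseteq R$ of some bicategory $\cC(Ae,fA)$ of projective bimodules.
\item For every $m\geq1$, there is a finitary bicategory with just two indecomposable $1$-morphisms, the identity and $\rF$, whose simple transitive birepresentations with apex $\{\rF\}$ are indexed by all subalgebras of $\operatorname{Mat}_m(\Bbbk)$. Distinct subalgebras give inequivalent birepresentations even if they are conjugate.
\end{enumerate}
\end{proposition}

\begin{proof}
Take, respectively,
\[
 A=\begin{pmatrix}R_0^{\op}&R_0^{\op}\\0&S_0^{\op}\end{pmatrix}
 \quad\text{and}\quad
 A=\begin{pmatrix}\Bbbk&\Bbbk^m\\0&\Bbbk\end{pmatrix},
\]
with $f=\operatorname{diag}(1,0)$ and $e=\operatorname{diag}(0,1)$. In the first case, $V=fAe$ is the regular left module over $D=R_0^{\op}$, so right multiplication identifies $R$ with $R_0$ and $S$ with $S_0$. In the second case, $V=\Bbbk^m$ and $D=S=\Bbbk$, and Corollary \ref{Rectangular} applies.
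\end{proof}

\section{Simple transitive birepresentations for zigzag and star algebras}\label{s5}

\subsection{Zigzag algebras}
Consider a finite connected simple graph with at least one edge. Its zigzag algebra $\Lambda$ has the following basis: orthogonal idempotents $e_u$ and elements $c_u\in e_u\Lambda e_u$, for the vertices $u$, and elements $(w|u)\in e_w\Lambda e_u$, for the ordered pairs of adjacent vertices. We have $(w|u)(u|w)=c_w$, and all other products of two non-idempotent basis elements are zero.

Let $U$ and $W$ be sets of vertices, let $e=\sum_{u\in U}e_u$ and $f=\sum_{w\in W}e_w$, and assume that $f\Lambda e\neq0$. Put $U'=U\setminus W$. For $u\in U'$, let $N(u)$ be the set of neighbours of $u$ in $W$. For $w\in W$, let $N(w)$ be the set of neighbours of $w$ in $U'$.

\begin{theorem}\label{Zigzag}
Consider the equivalence classes of simple transitive birepresentations of $\cC(\Lambda e,f\Lambda)$ not annihilated by $\Lambda e\otimes f\Lambda$. If two distinct vertices of $U'$ have two common neighbours in $W$, there are infinitely many. Otherwise, they are in bijection with the choices of
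\begin{itemize}
\item a set partition $\mathfrak{P}_u$ of $N(u)$, for every $u\in U'$, and
\item a preorder $\preceq_w$ on $N(w)$, for every $w\in W$,
\end{itemize}
such that $\{w\}$ is a block of $\mathfrak{P}_u$ whenever $u\preceq_wu'\preceq_wu$ for some $u'\neq u$.
\end{theorem}

\begin{proof}
By Corollary \ref{Rectangular}, we must list the intermediate algebras. We have $D=f\Lambda f$ and $V=\bigoplus_{u\in U}f\Lambda e_u$, and $S$ consists of the right multiplications by elements of $e\Lambda e$. Let $\epsilon_u\in S$ be the projection onto $f\Lambda e_u$, and let $\epsilon=\sum_{u\in U'}\epsilon_u$. We first show that
\begin{equation}\label{Corner}
 R(1-\epsilon)+(1-\epsilon)R\subseteq S.
\end{equation}
Let $u\in U\cap W$ and $u'\in U$. Every $D$-homomorphism from $f\Lambda e_u=De_u$ to $f\Lambda e_{u'}$ is right multiplication by an element of $e_u\Lambda e_{u'}$. So $R\epsilon_u\subseteq S$.

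Next, let $\tau$ be the functional on $\Lambda$ which is $1$ on each element $c_v$ and zero on the rest of the basis. The form $(x,y)\mapsto\tau(xy)$ is symmetric and non-degenerate, both on $\Lambda$ and on $D$. Hence $De_u\simeq(e_uD)^*$, and
\[
 \dim\Hom_D(f\Lambda e_{u'},De_u)=\dim e_u\Lambda e_{u'}=\dim e_{u'}\Lambda e_u.
\]
Right multiplication gives a map $e_{u'}\Lambda e_u\to\Hom_D(f\Lambda e_{u'},De_u)$. It is injective, because the form pairs $e_u\Lambda e_{u'}$ perfectly with $e_{u'}\Lambda e_u$. So it is bijective, and $\epsilon_uR\subseteq S$. This proves \eqref{Corner}.

By \eqref{Corner}, the map $B\mapsto\epsilon B\epsilon$ is a bijection from intermediate algebras to algebras $C$ with $\epsilon S\epsilon\subseteq C\subseteq\epsilon R\epsilon$. Its inverse sends $C$ to $\{r\in R\mid\epsilon r\epsilon\in C\}$. This set is closed under products, since $\epsilon r(1-\epsilon)r'\epsilon\in\epsilon S\epsilon$ for all $r,r'\in R$.

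For $u\in U'$, the $D$-module $f\Lambda e_u$ is semisimple, with basis $\{(w|u)\mid w\in N(u)\}$, and $(w|u)$ spans the simple module at $w$. Hence $\epsilon R\epsilon$ has a basis of matrix units
\[
 E^w_{u'u}:(w|u)\mapsto(w|u'),\quad\text{for }w\in W\text{ and }u,u'\in N(w).
\]
For $u,u'\in U'$, the non-idempotent basis elements in $e_u\Lambda e_{u'}$ annihilate $f\Lambda e_u$. So $\epsilon S\epsilon$ is spanned by the elements $\epsilon_u=\sum_{w\in N(u)}E^w_{uu}$, for $u\in U'$.

Suppose that distinct $u,u'\in U'$ have distinct common neighbours $w,w'\in W$. Then the spaces
\[
 \epsilon S\epsilon\oplus\Bbbk\big(E^w_{u'u}+tE^{w'}_{u'u}\big),\quad t\in\Bbbk,
\]
are pairwise distinct algebras. This proves the first claim.

Suppose that there are no such vertices. Any algebra $C$ as above is the direct sum of the spaces $\epsilon_{u'}C\epsilon_u$. The algebra $\epsilon_uC\epsilon_u$ is a subalgebra of $\epsilon_uR\epsilon_u\simeq\Bbbk^{N(u)}$, so it consists of the functions constant on the blocks of a unique set partition $\mathfrak{P}_u$. For $u\neq u'$, the space $\epsilon_{u'}R\epsilon_u$ is zero or is spanned by a single $E^w_{u'u}$. Write $u\preceq_wu'$ if $u=u'$ or $E^w_{u'u}\in C$. These partitions and reflexive relations determine $C$.

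Conversely, any choice of partitions and reflexive relations determines a subspace of $\epsilon R\epsilon$, which is closed under multiplication by its diagonal part. For $u\neq u'\neq u''$, we have $E^{w'}_{u''u'}E^w_{u'u}=\delta_{ww'}E^w_{u''u}$. Closure under these products for $u''\neq u$ is the transitivity of the relations $\preceq_w$. Closure for $u''=u$ is the stated condition on $\mathfrak{P}_u$.
\end{proof}

In particular, the classification is finite for every tree and every choice of $U$ and $W$.

\subsection{The bicategories \texorpdfstring{$\cB_n$}{Bn}}
Let $\Lambda_n$ be the zigzag algebra of the star with centre $0$ and leaves $1,\ldots,n$. As in \cite{St2}, write $a_i=(i|0)$, $b_i=(0|i)$ and $c=c_0$, let $A_n=\Lambda_n/\langle c_1,\ldots,c_n\rangle$, and set
\[
 \widetilde{\cB}_n=\cC(\Lambda_n,e_0\Lambda_n)\quad\text{and}\quad\cB_n=\cC(A_n,e_0A_n).
\]
The first is the bicategory of \cite{Zi}, and the second is that of \cite[Theorem 5.10]{St2}. For either algebra, let $P_k$ be the projective left module at the vertex $k$, and let $\rF_k$ be its tensor product with the projective right module at $0$. By Lemma \ref{Cells}, the set $\cJ=\{\rF_0,\ldots,\rF_n\}$ is a two-sided cell. The only other one is the cell of the identity, which is covered by Remark \ref{Trivial}.

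For both algebras, $V$ has the basis $e_0,c,b_1,\ldots,b_n$, and $D=\Bbbk[c]/\langle c^2\rangle$. The elements $c_i$ act on $V$ by zero, so $S$ and $R$ are also the same in both cases, and $S\simeq A_n^{\op}$. For $i,j\in\{1,\ldots,n\}$, let $E_{ji}\in R$ send $b_i$ to $b_j$ and annihilate the other basis vectors. For a preorder $\preceq$ on $\{1,\ldots,n\}$, set
\[
 B(\preceq):=S\oplus\bigoplus_{i\preceq j,\ i\neq j}\Bbbk E_{ji}.
\]

\begin{theorem}\label{Star}
For $\cB_n$, and likewise for $\widetilde{\cB}_n$, the assignment ${\preceq}\mapsto\bM_{B(\preceq)}$ is a bijection
\[
 \big\{\text{preorders on }\{1,\ldots,n\}\big\}\longrightarrow
 \left\{\begin{array}{c}\text{simple transitive}\\ \text{birepresentations with apex }\cJ\end{array}\right\}\Big/\simeq.
\]
A non-zero strong transformation $\bM_{B(\preceq)}\to\bM_{B(\preceq')}$ exists if and only if $\preceq$ is contained in $\preceq'$.
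\end{theorem}

\begin{proof}
In Theorem \ref{Zigzag}, take $U=\{0,\ldots,n\}$ and $W=\{0\}$. For each leaf $i$ we have $N(i)=\{0\}$, so the only choice is that of a preorder on $N(0)=\{1,\ldots,n\}$, and the compatibility condition always holds. The proof of that theorem thus shows that the intermediate algebras are exactly the algebras $B(\preceq)$. Now apply Theorem \ref{SplitTheorem} and Proposition \ref{Homs}.
\end{proof}

Given a preorder, write $i\sim j$ if $i\preceq j\preceq i$.

\begin{proposition}\label{Comparison}
Suppose that $\sim$ has $r$ classes, and that $d$ unordered pairs of distinct classes are comparable under $\preceq$.
\begin{enumerate}[(i)]
\item The birepresentation $\bM_{B(\preceq)}$ has $r+1$ isomorphism classes of indecomposable objects, and its underlying basic algebra has dimension $3r+2+d$.
\item Its action matrices depend only on $\sim$. For $i,j\geq1$, the action matrices of $\rF_i$ and $\rF_j$ agree if and only if $i\sim j$.
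\item The birepresentation $\mathbf{C}^{\mathtt{WR}}(\mathfrak{P})$ of \cite{St2} is equivalent to $\bM_{B(\preceq)}$, where $\preceq$ is the equivalence relation whose classes are the blocks of $\mathfrak{P}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\bM_{B(\preceq)}$, we have $\End(P_0)\simeq D$. For $i,j\geq1$, the spaces $\Hom(P_0,P_i)$ and $\Hom(P_i,P_0)$ are one dimensional, while $\Hom(P_i,P_j)$ is $\Bbbk E_{ji}$ if $i\preceq j$, and zero otherwise. So all the $P_k$ are indecomposable, $P_0\not\simeq P_i$, and $P_i\simeq P_j$ if and only if $i\sim j$. This gives (i). Claim (ii) follows from $\rF_k\act P_0\simeq P_k^{\oplus2}$ and $\rF_k\act P_j\simeq P_k$, for $j\geq1$.

Let $\mathfrak{P}$ be a partition of $\{1,\ldots,n\}$ into $r$ blocks. By \cite[Lemma 5.6, Propositions 5.7 and 5.8]{St2}, the birepresentation $\mathbf{C}^{\mathtt{WR}}(\mathfrak{P})$ is simple transitive, with underlying category $A_r\proj$. It receives a strong transformation from the cell birepresentation which preserves indecomposability and identifies the isomorphism classes of $P_i$ and $P_j$ exactly when $i$ and $j$ lie in one block. By (ii), the classes of $\sim$ for its preorder are the blocks of $\mathfrak{P}$. Since $\dim A_r=3r+2$, claim (i) gives $d=0$. This proves (iii).
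\end{proof}

Set partitions therefore classify the possible action matrices. The birepresentations with the action matrices of a given set partition are indexed by the partial orders on its set of blocks. For example, every subset of $\{1,\ldots,m\}\times\{m+1,\ldots,n\}$ is the strict part of a partial order. So at least $2^{\lfloor n^2/4\rfloor}$ inequivalent simple transitive birepresentations have the same action matrices as the cell birepresentation.

\begin{example}\label{Counter}
Let $n=2$ and $B=S\oplus\Bbbk E_{21}$. The underlying category of $\bM_B$ is obtained from $A_2\proj$ by adjoining one morphism $x:P_1\to P_2$, with $b_1x=b_2$ and $xa_2=a_1$, and no morphism in the other direction. The algebra $B^{\op}$ is the path algebra of the oriented cycle
\[
 0\xrightarrow{\ a_2\ }2\xrightarrow{\ x\ }1\xrightarrow{\ b_1\ }0
\]
modulo the relation $a_2b_1=0$. By \eqref{Key}, the $1$-morphism $\rF_k$ sends $x$ to the isomorphism $P_k\otimes\Bbbk b_1\to P_k\otimes\Bbbk b_2$ given by $b_1\mapsto b_2$, which already belongs to $A_2\proj$.

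By Proposition \ref{Existence}, $\bM_B$ is simple transitive. Its basic algebra has dimension $9$. The two birepresentations listed in \cite{St2} for $n=2$ have the basic algebras $A_2$ and $A_1$, of dimensions $8$ and $5$. So $\bM_B$ is equivalent to neither. This argument does not use Proposition \ref{Exhaustion}.
\end{example}

\begin{remark}\label{Gap}
The completeness proof in \cite[Theorem 5.9]{St2} rests on \cite[Proposition 4.3]{St2}. The second item of that proposition asserts that the transformation from the cell birepresentation is bijective on $\Hom(P_i,P_j)$ whenever the images of $P_i$ and $P_j$ are not isomorphic. It is justified there by reference to the case $n=1$, settled in \cite{Zi}, in which there is no pair of distinct leaves. In Example \ref{Counter}, the map on $\Hom(P_1,P_2)$ is $0\to\Bbbk x$, so the assertion fails. The construction of the birepresentations $\mathbf{C}^{\mathtt{WR}}(\mathfrak{P})$, their simplicity and their pairwise inequivalence are unaffected.

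Set partitions do give the full answer for the complementary bicategory, which keeps the left cells of the leaves in place of that of the centre. This is the case $U=\{0,\ldots,n\}$ and $W=\{1,\ldots,n\}$ of Theorem \ref{Zigzag}, in which the only choice is that of $\mathfrak{P}_0$.
\end{remark}

\end{document}
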